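\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[Kobayashi's problem for inverse semigroups]
{Kobayashi's problem for inverse semigroups: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a semigroup $S$, write $\mathcal P(S)$ for the semigroup formed by its non-empty subsets, and $\mathcal P_\fin(S)$ for the subsemigroup formed by the finite ones. Liu and Tringali have shown that, if $H$ is an inverse semigroup and $K$ is any semigroup, then all isomorphisms $\mathcal P(H) \to \mathcal P(K)$ and $\mathcal P_\fin(H) \to \mathcal P_\fin(K)$ send singletons to singletons.

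We derive both statements at once from a single lemma on adding a point to a set or removing one from it. The same argument applies to every regular element of a left and right reductive semigroup.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a semigroup (our conventions are collected in Section~\ref{sec:preliminaries}). Its \evid{large power semigroup} $\mathcal P(S)$ has the non-empty subsets of $S$ as elements and
\[
XY := \{xy : x \in X,\ y \in Y\}
\]
as product. Keeping only the finite sets gives the \evid{finitary power semigroup} $\mathcal P_\fin(S)$.

Whether $\mathcal P(S)$ determines $S$ up to isomorphism is a question that originates with Tamura and Shafer \cite{TS}; in general it does not \cite{Mog}. The singletons of $\mathcal P(S)$ form a copy of $S$, so one way of obtaining positive results is to show that isomorphisms respect this copy. Following \cite{LT}, we call this the \evid{Kobayashi problem}.

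\begin{problem}
\label{prob:kobayashi}
Let $H$ and $K$ range over a class of semigroups. Must an isomorphism $\mathcal P(H) \to \mathcal P(K)$ send singletons to singletons? Must an isomorphism $\mathcal P_\fin(H) \to \mathcal P_\fin(K)$ do so?
\end{problem}

The first question was answered affirmatively by Shafer for groups \cite{Sha}, by Kobayashi for semilattices \cite{Kob}, and by Gan and Zhao for Clifford semigroups \cite{GZ}. Liu and Tringali \cite[Theorems~4.5 and 5.2]{LT} then proved that both answers are positive as soon as $H$ is an inverse semigroup, with no assumption on $K$. Since then, Li, Tringali, and Wang \cite{LTW} have settled both questions for cancellative semigroups. Damele and Loi \cite[Theorem~A]{DL} have shown that a monoid $H$ is determined by $\mathcal P(H)$, and that an isomorphism $\mathcal P(H) \to \mathcal P(K)$ sends $\{h\}$ to a singleton for each regular $h \in H$. Their work relies on the identity of $H$ and does not treat the finitary case.

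The purpose of this note is to give a short, self-contained proof of the two theorems of Liu and Tringali (Corollary~\ref{cor:liu-tringali}). Besides regularity, the proof uses only that an inverse semigroup is \emph{reductive}: distinct elements can be told apart by a left multiplication, and also by a right multiplication. It therefore yields the more general Theorem~\ref{thm:main}, on regular elements of reductive semigroups. Since monoids are reductive, this also recovers the singleton statement of Damele and Loi and extends it to $\mathcal P_\fin$.

Several ingredients come from earlier work. The plan of transporting a uniqueness property to the image of a singleton, passing it to the points of that image, pulling it back, and concluding by left-right symmetry is taken from the proof of \cite[Theorem~5.2]{LT}. Lemma~\ref{lem:one-point} takes the place of \cite[Propositions~3.3 and 3.5]{LT}, where uniqueness is likewise tested by shrinking or enlarging a solution. Its one-step deletion is closest to \cite[Lemma~3.1]{DL}, on the equation $\{1,x\}Y = X$ in a power monoid; see also \cite[Lemma~2.1]{LTW}. The last line in the proof of Theorem~\ref{thm:main} is a variant of computations in \cite[Remark~4.3]{LT} and \cite[Proposition~3.2]{DL}.

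What is new is the choice of the uniqueness property. In \cite{LT}, it concerns one equation $AY = X$, with $A$ idempotent and $AX = X$. The natural coefficient $A$ may be infinite, so the finitary case calls for localizers relative to auxiliary families, a finite separation lemma, and a second proof. We use instead a \emph{system} of equations $AY = AX$, with no condition on the coefficients. These can then be taken to be the sets $\{s, se\}$, where $e$ is a fixed idempotent and $s$ runs through $H$. As they have at most two elements, there is no difference between the two settings. Moreover, idempotents need not be treated before the other elements, and there is no counting of solutions as in \cite{DL, LTW}.

\section{Preliminaries}
\label{sec:preliminaries}

Semigroups are written multiplicatively, and \cite{Ho} is our general reference. By a \evid{power semigroup} of a semigroup $S$ we mean either $\mathcal P(S)$ or $\mathcal P_\fin(S)$. We abbreviate $A\{x\}$ to $Ax$ and $\{x\}A$ to $xA$, and use square brackets for direct images.

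An element $h \in S$ is \evid{regular} if $h = hh'h$ for some $h' \in S$. In that case, $e := hh'$ satisfies $e^2 = e$ and $eh = h$. The semigroup $S$ is regular if all its elements are, and \evid{inverse} if, in addition, its idempotents commute.

We call $S$ \evid{left reductive} if two elements $x, y \in S$ are equal whenever $sx = sy$ for all $s \in S$. \evid{Right reductive} semigroups are defined dually, and \evid{reductive} means both left and right reductive.

\section{Isolated sets}
\label{sec:isolated}

Throughout this section, $\mathcal D$ is a power semigroup of an arbitrary semigroup $S$.

\begin{definition}
\label{def:isolated}
A family $\mathcal A \subseteq \mathcal D$ \evid{isolates} a set $X \in \mathcal D$ if $Y = X$ is the only solution in $\mathcal D$ of the system
\[
AY = AX, \qquad \text{for all } A \in \mathcal A.
\]
\end{definition}

\begin{remark}
\label{rem:transport}
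The definition involves nothing but the multiplication of $\mathcal D$. Hence, if $\Phi$ is an isomorphism from $\mathcal D$ to another power semigroup, then $\mathcal A$ isolates $X$ if and only if $\Phi[\mathcal A]$ isolates $\Phi(X)$.
\end{remark}

The next lemma links this abstract property to the points of $X$.

\begin{lemma}
\label{lem:one-point}
Suppose that $\mathcal A \subseteq \mathcal D$ isolates $X \in \mathcal D$, and let $x \in X$. If $y \in S$ and $Ay \subseteq Ax$ for all $A \in \mathcal A$, then $y = x$. In particular, $\mathcal A$ isolates $\{x\}$.
\end{lemma}

\begin{proof}
Assume $y \ne x$. The sets $X \cup \{y\}$ and $X \setminus \{y\}$ both contain $x$ and are finite if $X$ is, so they belong to $\mathcal D$. For each $A \in \mathcal A$, we have $Ay \subseteq Ax \subseteq A(X \setminus \{y\})$, and hence
\[
A(X \cup \{y\}) = A(X \setminus \{y\}).
\]
One of the two sets is $X$ and the other is not, which is impossible because $\mathcal A$ isolates $X$. Thus $y = x$.

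Finally, if $Y \in \mathcal D$ and $AY = Ax$ for all $A \in \mathcal A$, then the first part applies to each $y \in Y$ and gives $Y = \{x\}$.
\end{proof}

\section{Kobayashi's problem for inverse semigroups: both cases at once}
\label{sec:main}

We now turn to Problem~\ref{prob:kobayashi}. The following fact is well known, and is the only place where commuting idempotents are needed.

\begin{lemma}
\label{lem:reductive}
Every inverse semigroup $S$ is reductive.
\end{lemma}

\begin{proof}
Let $x, y \in S$ satisfy $sx = sy$ for all $s \in S$. By regularity, there are idempotents $e$ and $f$ with $ex = x$ and $fy = y$. Then $x = ey$ and $y = fx$, so that $x = efx = fex = fx = y$. The other side is dual.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $H$ be a reductive semigroup, $K$ be any semigroup, and $\Phi$ be an isomorphism from a power semigroup of $H$ to a power semigroup of $K$. Then $\Phi(\{h\})$ is a singleton for every regular element $h \in H$.
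\end{theorem}

\begin{proof}
Write $h = hh'h$ with $h' \in H$, and set $e := hh'$, $U := \Phi(\{h\})$, and $V := \Phi(\{h'\})$. Let $\mathcal A \subseteq \mathcal P_\fin(H)$ be the family of all sets $A_s := \{s, se\}$ with $s \in H$. Since $eh = h$ and $e^2 = e$, we have
\begin{equation}
\label{eq:coefficients}
A_s h = \{sh\}
\quad\text{and}\quad
A_s e \subseteq A_s,
\qquad \text{for all } s \in H.
\end{equation}
The family $\mathcal A$ isolates $\{h\}$. Indeed, if $A_s Y = \{sh\}$ for all $s \in H$, then each $y \in Y$ satisfies $sy = sh$ for all $s \in H$, and left reductivity gives $y = h$.

Fix $u \in U$. By Remark~\ref{rem:transport}, $\Phi[\mathcal A]$ isolates $U$, so it isolates $\{u\}$ by Lemma~\ref{lem:one-point}. Using the remark once more, we see that $\mathcal A$ isolates $X := \Phi^{-1}(\{u\})$. For each $x \in X$, Eq.~\eqref{eq:coefficients} gives $A_s(ex) \subseteq A_s x$ for all $s \in H$, whence $ex = x$ by Lemma~\ref{lem:one-point}. Therefore $\{h\}\{h'\}X = X$, and applying $\Phi$ yields
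\[
UVu = \{u\}, \qquad \text{for all } u \in U.
\]
As $H$ is also right reductive, we may repeat the argument with all products in $H$ and $K$ reversed (so that $e$ becomes $h'h$), and obtain
\[
uVU = \{u\}, \qquad \text{for all } u \in U.
\]
Now let $u_1, u_2 \in U$, and pick $v \in V$. The last two displays show that $u_1 = u_1 v u_2 = u_2$.
\end{proof}

For inverse semigroups, the next statement comprises Theorems~4.5 and 5.2 and Corollaries~4.6 and 5.3 of \cite{LT}.

\begin{corollary}
\label{cor:liu-tringali}
Let $H$ be an inverse semigroup or, more generally, a regular reductive semigroup. Let $K$ be any semigroup, and $\Phi$ be an isomorphism $\mathcal P(H) \to \mathcal P(K)$ or $\mathcal P_\fin(H) \to \mathcal P_\fin(K)$. Then the rule
\[
\Phi(\{x\}) = \{g(x)\}, \qquad \text{for all } x \in H,
\]
defines an injective homomorphism $g \colon H \to K$. If $K$ is also inverse (or just regular and reductive), then $g$ is an isomorphism, so $\Phi$ restricts to a bijection between the singletons of $H$ and those of $K$.
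\end{corollary}

\begin{proof}
By Lemma~\ref{lem:reductive} and Theorem~\ref{thm:main}, the map $g$ is well defined, and it is injective and multiplicative because $\Phi$ is. Under the additional hypothesis on $K$, the theorem applies to $\Phi^{-1}$ too. Each singleton of $K$ is then the image of a singleton of $H$, that is, $g$ is surjective.
\end{proof}

We also recover Corollaries~4.7 and 5.4 of \cite{LT}.

\begin{corollary}
\label{cor:tamura-shafer}
If $H$ and $K$ are inverse semigroups (or just regular and reductive), then
\[
\mathcal P(H) \cong \mathcal P(K)
\quad\Longleftrightarrow\quad
H \cong K
\quad\Longleftrightarrow\quad
\mathcal P_\fin(H) \cong \mathcal P_\fin(K).
\]
\end{corollary}

\begin{proof}
Either outer condition implies the middle one by Corollary~\ref{cor:liu-tringali}. Conversely, if $g \colon H \to K$ is an isomorphism, then $X \mapsto g[X]$ is an isomorphism in both the large and the finitary setting.
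\end{proof}

We end with two examples on the scope of Theorem~\ref{thm:main}.

\begin{example}
Let $H$ be the semigroup of finite-rank endomorphisms of an infinite-dimensional vector space. Given $h \in H$, let $h'$ send each vector in a basis of the image of $h$ to one of its preimages, and vanish on a complement of that image. Then $h' \in H$ and $hh'h = h$, so $H$ is regular.

If $x, y \in H$ differ at a vector $w$, then $sx \ne sy$ for any rank-one map $s$ that does not vanish at $x(w) - y(w)$, and $xt \ne yt$ for any rank-one map $t$ whose image contains $w$. Hence $H$ is reductive, and Corollary~\ref{cor:liu-tringali} applies. Yet $H$ has no identity, and it is not inverse, since two distinct projections onto the same line do not commute.
\end{example}

\begin{example}
Let $L$ be a set with at least two elements, multiplied by the rule $xy := x$. Then $L$ is regular and right reductive. However, $XY = X$ for all $X, Y \in \mathcal P(L)$, so every permutation of $\mathcal P(L)$ is an automorphism. Reductivity on one side is therefore not enough in Theorem~\ref{thm:main}. Nor can the regularity of $h$ be omitted: Damele and Loi \cite[Section~1]{DL} describe finite monoids $M$ for which some automorphism of $\mathcal P(M)$ fails to preserve singletons.
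\end{example}

\begin{thebibliography}{9}

\bibitem{DL}
M.~Damele and A.~Loi, \emph{The Tamura--Shafer problem for monoids}, preprint (2026), arXiv:2611.27457.

\bibitem{GZ}
A.~Gan and X.~Zhao, \emph{Global determinism of Clifford semigroups}, J.~Aust. Math. Soc. \textbf{97} (2014), 63--77.

\bibitem{Ho}
J.~M.~Howie, \emph{Fundamentals of Semigroup Theory}, London Math. Soc. Monogr. (N.S.) \textbf{12}, Oxford Univ. Press, 1995.

\bibitem{Kob}
Y.~Kobayashi, \emph{Semilattices are globally determined}, Semigroup Forum \textbf{29} (1984), 217--222.

\bibitem{LTW}
L.~Li, S.~Tringali, and C.~Wang, \emph{On cancellativity and power semigroups}, preprint (2026), arXiv:2611.40845.

\bibitem{LT}
S.~Liu and S.~Tringali, \emph{Kobayashi's problem for power semigroups of inverse semigroups}, preprint (2026), arXiv:2610.29525. Also listed as \emph{On inverse semigroups and their power semigroups}; statement numbers refer to the version with the former title.

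\bibitem{Mog}
E.~M.~Mogiljanskaja, \emph{Non-isomorphic semigroups with isomorphic semigroups of subsets}, Semigroup Forum \textbf{6} (1973), 330--333.

\bibitem{Sha}
J.~Shafer, \emph{Note on power semigroups}, Math. Japon. \textbf{12} (1967), 32.

\bibitem{TS}
T.~Tamura and J.~Shafer, \emph{Power semigroups}, Math. Japon. \textbf{12} (1967), 25--32.

\end{thebibliography}

\end{document}
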